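\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}^{\lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for the NLS with sphere--concentrated nonlinearity]{A short proof of well--posedness for the three--dimensional NLS equation with sphere--concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
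We give a short proof of the theorems of Finco, Tentarelli and Teta on strong local and global well--posedness for the three--dimensional NLS equation with the nonlinearity $\beta|\psi|^{2\sigma}\psi$ concentrated on $\Sp$. The equation is differentiated in time rather than along the sphere, and everything follows from one Strichartz estimate for traces and one elliptic bound. The proof covers all $\sigma>0$, instead of $\sigma\geq1/2$. In the defocusing case it gives global solutions for all $\sigma<1$, instead of $\sigma<4/5$.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with a concentrated nonlinearity describe waves that travel freely except at a thin defect, where the medium responds nonlinearly. When the defect is a point, the dynamics reduces to an integral equation in time, and well--posedness is known in dimension one \cite{AT}, two \cite{CCT} and three \cite{ADFT} (see \cite{T} for a survey). A hyperplane leads to a nonlinear Neumann problem in a half--space, for which we refer to \cite{BO,GaSt} and the references there.

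The case of the unit sphere $\Sp\subset\R^3$ was first treated by Finco, Tentarelli and Teta \cite{FTT}. Formally, the problem is
\begin{equation}\label{eq-formal}
 i\partial_t\psi=-\Delta\psi+\nu(\psi)\,\delta,\qquad \nu(z):=\beta|z|^{2\sigma}z,\qquad\beta\in\R,\quad\sigma>0,
\end{equation}
where $\delta$ is the surface measure of $\Sp$. More recently, Chen and Huang \cite{CH} studied the cubic equation in the energy space, for a circle in the plane and, with radial data, for spheres in higher dimension. As far as we know, \cite{FTT} contains the only well--posedness proof for \eqref{eq-formal} with non--radial data. The purpose of this paper is to give a simpler one. No result of \cite{FTT} is used.

\subsection{The linear case}

Let $\gamma:H^1(\R^3)\to L^2(\Sp)$ be the trace operator. Its adjoint sends $f\in L^2(\Sp)$ to $f\delta\in H^{-1}(\R^3)$. For $\la>0$, the Green function of $-\Delta+\la$ and the associated potential are
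\[
 G^\la(x):=\frac{e^{-\sqrt\la|x|}}{4\pi|x|},\qquad \G f:=G^\la*(f\delta)\in H^1(\R^3).
\]
The only linear evolution we need is the free one with a source on the sphere,
\begin{equation}\label{eq-lin}
 i\dot u=-\Delta u+f\delta,\qquad u(0)=u_0,
\end{equation}
where a dot denotes $\partial_t$. Let $I=[0,T]$ and $U_t:=e^{it\Delta}$. For $u_0\in L^2(\R^3)$ and $f\in L^2(I\times\Sp)$, the unique solution of \eqref{eq-lin} in $C^0(I,H^{-1}(\R^3))$ is
\begin{equation}\label{eq-duh}
 u(t)=U_tu_0-i\int_0^tU_{t-s}\big(f(s)\delta\big)\,ds.
\end{equation}
We call it the solution with data $(u_0,f)$.

\subsection{Setting and main results}

Define
\[
 \h u:=-\Delta u+\nu(\gamma u)\delta,\qquad
 \D(\h):=\big\{u\in H^1(\R^3):\ \gamma u\in L^\infty(\Sp),\ \h u\in L^2(\R^3)\big\}.
\]
The trace $q=\gamma u$ is called the \emph{charge}, and $\phi^\la:=u+\G\nu(q)$ the \emph{regular part}. Since
\begin{equation}\label{eq-phi}
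 (-\Delta+\la)\phi^\la=\h u+\la u,
\end{equation}
the condition $\h u\in L^2(\R^3)$ means that $\phi^\la\in H^2(\R^3)$. Thus $\h$ and $\D(\h)$ are those of \cite{FTT} (see also Remark \ref{rem-dom}). A \emph{strong solution} on $[0,T]$ of
\begin{equation}\label{eq-cauchy}
 i\dot\psi=\h\psi,\qquad\psi(0)=\psi_0
\end{equation}
is a solution in $C^0([0,T],\D(\h))\cap C^1([0,T],L^2(\R^3))$. The first space consists of the $\D(\h)$--valued functions such that $\psi$ and $\h\psi$ are continuous in $L^2(\R^3)$ and $q=\gamma\psi$ is bounded on $[0,T]\times\Sp$.

The next two theorems are \cite[Theorems 1.3 and 1.7]{FTT}, with wider ranges of $\sigma$.

\begin{thm}[Local Well--Posedness]\label{main}
Let $\beta\in\R$, $\sigma>0$ and $\psi_0\in\D(\h)$. Then:
\begin{itemize}
\item[(i)] for some $T>0$, problem \eqref{eq-cauchy} has exactly one strong solution on $[0,T]$;
\item[(ii)] every strong solution conserves the mass and the energy,
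\[
 M[\psi]:=\|\psi\|_{L^2(\R^3)}^2,\qquad
 E[\psi]:=\|\nabla\psi\|_{L^2(\R^3)}^2+\frac{\beta}{\sigma+1}\|q\|_{L^{2\sigma+2}(\Sp)}^{2\sigma+2}.
\]
\end{itemize}
\end{thm}

\begin{rem}
Boundedness of $q$ is not listed in \cite[Remark 1.4]{FTT}. However, uniqueness is obtained there from uniqueness of the charge in $C^0([0,T],H^{3/2}(\Sp))$, so all the solutions treated have bounded charge. For $\beta\geq0$ boundedness is automatic, by Lemma \ref{lem-ell}(ii). For $\beta<0$ we claim nothing about solutions with unbounded charge.
\end{rem}

\begin{thm}[Global Well--Posedness]\label{main2}
Let $\beta\in\R$, $\sigma>0$, $\la>0$ and $\psi_0=\phi_0^\la-\G\nu(q_0)\in\D(\h)$. Let $T^*$ be the supremum of the times $T$ for which Theorem \ref{main} holds. Then $T^*=+\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $\|\phi_0^\la\|_{H^2(\R^3)}<\ep_0$ and $\|q_0\|_{L^\infty(\Sp)}<\ep_0$, for a suitable $\ep_0=\ep_0(\beta,\sigma,\la)>0$; the condition on $q_0$ can be dropped if $\beta\geq0$;
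\item[(ii)] $\beta>0$ and $\sigma<1$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Remark 1.8]{FTT}, smallness of $q_0$ in the stronger norm of $H^{3/2}(\Sp)$ is regarded as implicit in the smallness of $\phi_0^\la$, and the proof there uses it. We state it separately because the implication fails for $\beta<0$. Indeed, let $q_0$ be a constant with $|\beta||q_0|^{2\sigma}(1-e^{-2\sqrt\la})=2\sqrt\la$. By \eqref{eq-arch} below, $-\G\nu(q_0)$ has charge $q_0$, and so it is an element of $\D(\h)$ with zero regular part.
\end{rem}

In \cite{FTT} the charge is constructed in $C^0([0,T],H^{3/2}(\Sp))$, by means of composition estimates in fractional Sobolev spaces. Its time derivative is then recovered by a bootstrap in seven steps, and $\psi$ is reconstructed with the help of a contour integral of Bessel functions. The defocusing case also needs a fractional chain rule and a singular Gronwall lemma. Two changes make all of this unnecessary.

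First, we measure regularity in time only. The derivative $\dot\psi$ solves \eqref{eq-lin} with source $\partial_t\nu(q)$, which is bounded \emph{pointwise} by a multiple of $|q|^{2\sigma}|\dot q|$. A bound on $\dot\psi=-i\h\psi$ in $L^2(\R^3)$ in turn controls $q$ in $L^\infty(\Sp)$, through the Green function. Second, we estimate the Duhamel term after averaging in time. The resulting single inequality, \eqref{eq-key}, gives local existence and both global results. The averaging is also why we can pass $\sigma=4/5$, although the fixed--time bound behind that threshold is sharp \cite[Remark 6.2]{FTT}.

The tools are known. Differentiating in time and contracting in a weaker metric is Kato's approach to $H^2$ solutions of the usual NLS equation \cite{K87}. The weaker metric, the operator $\Lambda$ and its diagonalization by spherical harmonics appear in \cite{FTT}. The use of Plancherel's theorem in time comes from smoothing theory \cite{K66}, and the dyadic decomposition and the $TT^*$ argument are standard for Strichartz estimates \cite{KT}. Related $L^2$ bounds on hypersurfaces are found in \cite{GaSm,EGG}, and Strichartz estimates on a flat boundary in \cite{GaSt}. Lemma \ref{lem-ell}(ii) is a form of Kato's inequality \cite{K72}.

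\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{sec-basics} fixes the notation.
\item Section \ref{sec-prel} proves the Strichartz estimate and the elliptic bound.
\item Sections \ref{sec-local} and \ref{sec-cons} prove items (i) and (ii) of Theorem \ref{main}.
\item Section \ref{sec-global} proves Theorem \ref{main2}.
\end{itemize}
Appendix \ref{app} proves the one inequality on Bessel functions that we use.

\section{Basics of analysis on $\Sp$}\label{sec-basics}

\subsection{Function spaces}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\|\cdot\|_p$ for that of $L^p(\Sp)$, and $\|\cdot\|_{2,p}$ for that of $L^2(I,L^p(\Sp))$. The exponent conjugate to $r$ is $r'$. We recall the trace inequalities
\begin{equation}\label{eq-trace}
 \|\gamma u\|_4\leq C\|u\|_{H^1(\R^3)},\qquad\|\gamma u\|_2^2\leq C\|u\|\,\|u\|_{H^1(\R^3)}.
\end{equation}
Set $W:=H^1(I,L^2(\Sp))$ and $b:=(2\sigma+1)|\beta|$. As a map of $\R^2$, $\nu$ is of class $C^1$, with $|D\nu(z)|\leq b|z|^{2\sigma}$. Hence it has Lipschitz constant $L_R:=b(2R)^{2\sigma}$ on the disc $|z|\leq2R$. Moreover, if $q\in W$ is bounded, then
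\begin{equation}\label{eq-chain}
 \nu(q)\in W,\qquad|\partial_t\nu(q)|\leq b|q|^{2\sigma}|\dot q|.
\end{equation}

\subsection{Spherical harmonics and Bessel functions}

If $Y$ is a spherical harmonic of degree $\ell$, the unitary Fourier transform of $Y\delta$ at $k\omega$, with $k>0$ and $\omega\in\Sp$, equals $(-i)^\ell k^{-1/2}J_{\ell+1/2}(k)Y(\omega)$ \cite[Section IV.3]{SW}. Pairing with a second harmonic, using Plancherel's theorem and setting $\xi=k^2$, we get
\begin{equation}\label{eq-diag}
 \gamma e^{z\Delta}(Y\delta)=\Big(\frac12\int_0^\infty e^{-z\xi}J_{\ell+1/2}(\sqrt\xi)^2\,d\xi\Big)Y,\qquad\re z>0.
\end{equation}
We also need the classical bound, with an absolute constant $C$,
\begin{equation}\label{eq-bessel}
 J_\eta(k)^2\leq C\,|k^2-\eta^2|^{-1/2},\qquad k>0,\quad\eta\geq1/2.
\end{equation}
A sharp version is in \cite{Kr}, and a short proof is given in Appendix \ref{app}.

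\section{Preliminary results}\label{sec-prel}

In this section $2\leq r<4$ and $I=[0,T]$. We set
\[
 \kappa:=\min\{1,T\}^{\frac1r-\frac14}.
\]
Constants may depend on $r$, but not on $T$ or on the regularization parameter $\ep>0$.

\subsection{The operator $\Lambda$ and the Strichartz estimate}

Let
\[
 K_\ep(t)g:=\gamma e^{(\ep+it)\Delta}(g\delta),\qquad\Lambda_\ep f(t):=\int_0^tK_\ep(t-s)f(s)\,ds.
\]

\begin{lem}\label{lem-Lambda}
For every $f\in L^2(I\times\Sp)$, one has $\|\Lambda_\ep f\|_{2,r}\leq C\kappa^2\|f\|_{2,r'}$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(1/2,2)$ with $\sum_{\tau\in2^{\mathbb Z}}\chi(t/\tau)=1$ for $t>0$, and extend $f$ by zero outside $I$. Let $\Lambda^\tau$ be the convolution in time with $\chi(t/\tau)K_\ep(t)$. On $I$ we have $\Lambda_\ep f=\sum_{\tau<2T}\Lambda^\tau f$.

The integral kernel of $K_\ep(t)$ has modulus at most $|4\pi(\ep+it)|^{-3/2}\leq t^{-3/2}$. By Young's inequality in time,
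\begin{equation}\label{eq-1inf}
 \|\Lambda^\tau f\|_{2,\infty}\leq C\tau^{-1/2}\|f\|_{2,1}.
\end{equation}
By \eqref{eq-diag}, on harmonics of degree $\ell$ the operator $\Lambda^\tau$ is the Fourier multiplier in time with symbol
\[
 m_\ell(\omega)=\frac\tau2\int_0^\infty\widehat\chi\big(\tau(\omega+\xi)\big)\,e^{-\ep\xi}J_{\ell+1/2}(\sqrt\xi)^2\,d\xi,
 \qquad\widehat\chi(y):=\int_\R e^{-ity}\chi(t)\,dt.
\]
Using \eqref{eq-bessel} and substituting $y=\tau(\omega+\xi)$,
\[
 |m_\ell(\omega)|\leq C\tau^{1/2}\sup_{a\in\R}\int_\R\frac{|\widehat\chi(y)|}{|y-a|^{1/2}}\,dy\leq C\tau^{1/2}.
\]
Plancherel's theorem therefore gives
\begin{equation}\label{eq-22}
 \|\Lambda^\tau f\|_{2,2}\leq C\tau^{1/2}\|f\|_{2,2}.
\end{equation}
By the Riesz--Thorin theorem for mixed norms \cite[Section 7]{BP}, applied to \eqref{eq-1inf} and \eqref{eq-22} with weights $1-2/r$ and $2/r$, the norm of $\Lambda^\tau:L^2_tL^{r'}\to L^2_tL^r$ is at most $C\tau^{2/r-1/2}$. By \eqref{eq-1inf} it is also at most $C\tau^{-1/2}$, because $\Sp$ has finite measure. Since $2/r-1/2>0$, the smaller of the two bounds sums over dyadic $\tau<2T$ to at most $C\kappa^2$.
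\end{proof}

\begin{prop}\label{prop-str}
There is $C_r\geq1$ with the following property. If $u_0\in L^2(\R^3)$ and $f\in L^2(I\times\Sp)$, the solution $u$ with data $(u_0,f)$ belongs to $C^0(I,L^2(\R^3))$, and for all $\ep>0$
\begin{equation}\label{eq-str}
 \sup_I\|u\|+\|\gamma e^{\ep\Delta}u\|_{2,r}\leq C_r\big(\|u_0\|+\kappa\|f\|_{2,r'}\big).
\end{equation}
If $u\in C^0(I,H^1(\R^3))$, this also holds for $\ep=0$.
\end{prop}

\begin{proof}
Let $Af:=\int_0^TU_{-s}(f(s)\delta)\,ds\in H^{-1}(\R^3)$. Expanding the square and using Lemma \ref{lem-Lambda},
\[
 \|e^{\ep\Delta}Af\|^2=2\re\int_0^T\langle f(t),\Lambda_{2\ep}f(t)\rangle_{L^2(\Sp)}\,dt\leq C\kappa^2\|f\|_{2,r'}^2.
\]
Letting $\ep\to0$ gives $\|Af\|\leq C\kappa\|f\|_{2,r'}$. Since $u(t)=U_t\big(u_0-iA(\mathbf 1_{[0,t]}f)\big)$, we obtain both the continuity of $u$ and the bound on $\sup_I\|u\|$. By duality, the bound on $A$ also gives $\|\gamma U_te^{\ep\Delta}u_0\|_{2,r}\leq C\|u_0\|$. As $\gamma e^{\ep\Delta}u=\gamma U_te^{\ep\Delta}u_0-i\Lambda_\ep f$, Lemma \ref{lem-Lambda} completes the proof of \eqref{eq-str}. The last claim follows by letting $\ep\to0$.
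\end{proof}

\begin{cor}\label{cor-dt}
Let $u_0\in H^1(\R^3)$ and $f\in W$, and assume that $v_0:=-\Delta u_0+f(0)\delta$ belongs to $L^2(\R^3)$. Then the solution $u$ with data $(u_0,f)$ belongs to $C^1(I,L^2(\R^3))\cap C^0(I,H^1(\R^3))$, its trace $\gamma u$ belongs to $W$, and
\begin{equation}\label{eq-dt}
 \sup_I\|\dot u\|+\|\partial_t\gamma u\|_{2,r}\leq C_r\big(\|v_0\|+\kappa\|\dot f\|_{2,r'}\big).
\end{equation}
Moreover, $\gamma e^{\ep\Delta}\dot u\rightharpoonup\partial_t\gamma u$ weakly in $L^2(I\times\Sp)$ as $\ep\to0$.
\end{cor}

\begin{proof}
Let $v\in C^0(I,L^2(\R^3))$ be the solution with data $(v_0,i\dot f)$, and set $w(t):=u_0-i\int_0^tv\,ds$. In $H^{-2}(\R^3)$ we have
\[
 -\Delta w(t)+f(t)\delta=v_0-i\int_0^t\big(-\Delta v+i\dot f\delta\big)\,ds=v(t)=i\dot w(t).
\]
Hence $u=w\in C^1(I,L^2(\R^3))$ and $i\dot u=v$. Since $(1-\Delta)u=u+v-f\delta$ is continuous in $H^{-1}(\R^3)$, $u$ is continuous in $H^1(\R^3)$. It follows that $\gamma e^{\ep\Delta}u\to\gamma u$ in $C^0(I,L^2(\Sp))$. The time derivatives $-i\gamma e^{\ep\Delta}v$ are bounded in the reflexive space $L^2(I,L^r(\Sp))$, by \eqref{eq-str} for $v$. Thus they converge weakly to $\partial_t\gamma u$, and \eqref{eq-dt} follows by lower semicontinuity of the norm.
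\end{proof}

\subsection{Boundedness of the trace on $\Sp$}

\begin{lem}\label{lem-ell}
Let $w\in H^1(\R^3)$ solve $(-\Delta+\la)w=h-f\delta$, with $\la>0$, $h\in L^2(\R^3)$ and $f\in L^\infty(\Sp)$. Then:
\begin{itemize}
\item[(i)] $\|\gamma w\|_\infty\leq\la^{-1/4}\|h\|+\la^{-1/2}\|f\|_\infty$;
\item[(ii)] if $f=\nu(\gamma w)$ and $\beta\geq0$, then $\|\gamma w\|_\infty\leq\la^{-1/4}\|h\|$.
\end{itemize}
\end{lem}

\begin{proof}
We have $w=G^\la*h-\G f$, and both terms are continuous functions. Item (i) follows from $\|G^\la\|^2=(8\pi\sqrt\la)^{-1}$ and from
\begin{equation}\label{eq-arch}
 \int_{\Sp}G^\la(x-y)\,dS(y)=\frac12\int_0^2e^{-\sqrt\la\rho}\,d\rho=\frac{1-e^{-2\sqrt\la}}{2\sqrt\la},\qquad x\in\Sp,
\end{equation}
where $\rho=|x-y|$ and $dS=2\pi\rho\,d\rho$.

For (ii), let $w_\ep:=(|w|^2+\ep^2)^{1/2}$ and $0\leq\varphi\in C_c^\infty(\R^3)$. Test the equation with $\varphi\bar w/w_\ep$ and take real parts. The surface term has a favorable sign, and
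\[
 \re\nabla w\cdot\nabla\Big(\frac{\varphi\bar w}{w_\ep}\Big)=\nabla w_\ep\cdot\nabla\varphi+\varphi\,\frac{|\nabla w|^2-|\nabla w_\ep|^2}{w_\ep}\geq\nabla w_\ep\cdot\nabla\varphi.
\]
Letting $\ep\to0$ we find $(-\Delta+\la)|w|\leq|h|$ in the weak sense. By the maximum principle, $|w|\leq G^\la*|h|\leq\la^{-1/4}\|h\|$.
\end{proof}

\begin{rem}\label{rem-dom}
This remark only serves to compare our spaces with those of \cite{FTT}. If $u\in\D(\h)$, then $q\in H^{1/2}(\Sp)\cap L^\infty(\Sp)$, so that $\nu(q)\in H^{1/2}(\Sp)$. The potential $\G$ maps $H^{1/2}(\Sp)$ boundedly into $H^2$ on each side of $\Sp$ \cite[Chapter 6]{McL}. Hence $u=\phi^\la-\G\nu(q)$ is $H^2$ on each side and $q\in H^{3/2}(\Sp)$, as in \cite[Remark 1.5]{FTT}. Strong solutions are continuous in $H^1(\R^3)$ (Section \ref{sec-local}), and Lipschitz maps act continuously on $H^{1/2}(\Sp)$. So the same argument and \eqref{eq-phi} show that they satisfy $\phi^\la\in C^0(I,H^2(\R^3))$ and $q\in C^0(I,H^{3/2}(\Sp))$.
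\end{rem}

\section{Local well--posedness: proof of Theorem \ref{main} -- item (i)}\label{sec-local}

For $u\in\D(\h)$ set $N(u):=\|\h u\|+\|\gamma u\|_\infty$. Below, $C_2$ is the constant of Proposition \ref{prop-str} for $r=2$.

\begin{prop}\label{prop-loc}
Let $R>0$ and $T_R:=\big(5C_2(1+L_R)\big)^{-4}$. If $\psi_0\in\D(\h)$ and $N(\psi_0)\leq R$, then \eqref{eq-cauchy} has a strong solution on $[0,T_R]$ with $q\in W$ and $|q|\leq2R$.
\end{prop}

\begin{proof}
Let $T=T_R<1$ and $r=2$, so that $\kappa=T^{1/4}$. The set
\[
 X:=\big\{q\in W:\ q(0)=q_0,\ |q|\leq2R,\ \|\dot q\|_{2,2}\leq2C_2R\big\}
\]
contains the constant path $q_0=\gamma\psi_0$. It is complete for the distance $\|q_1-q_2\|_{2,2}$, by weak compactness in $W$. For $q\in X$ define $\Phi(q):=\gamma u$, where $u$ is the solution with data $(\psi_0,\nu(q))$.

By \eqref{eq-chain}, Corollary \ref{cor-dt} applies with $v_0=\h\psi_0$. Thus $\Phi(q)\in W$, $\Phi(q)(0)=q_0$ and
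\[
 \sup_I\|\dot u\|+\|\partial_t\Phi(q)\|_{2,2}\leq C_2\big(R+T^{1/4}L_R\cdot2C_2R\big)\leq2C_2R.
\]
For fixed $t\in I$, the function $w:=u(t)-\psi_0$ satisfies $\|w\|\leq2C_2RT$ and
\[
 (-\Delta+T^{-1})w=\big[i\dot u(t)-\h\psi_0+T^{-1}w\big]-\big[\nu(q(t))-\nu(q_0)\big]\delta.
\]
The first bracket is at most $5C_2R$ in $L^2(\R^3)$, and the second is at most $3L_RR$ in $L^\infty(\Sp)$. Lemma \ref{lem-ell}(i) with $\la=T^{-1}$ gives
\[
 \|\Phi(q)(t)-q_0\|_\infty\leq5C_2RT^{1/4}+3L_RRT^{1/2}\leq R.
\]
Therefore $\Phi(X)\subset X$. Finally, \eqref{eq-str} with $u_0=0$ and $\ep=0$ gives
\begin{equation}\label{eq-contr}
 \|\Phi(q_1)-\Phi(q_2)\|_{2,2}\leq C_2T^{1/4}L_R\|q_1-q_2\|_{2,2}\leq\tfrac15\|q_1-q_2\|_{2,2}.
\end{equation}
So $\Phi$ has a fixed point $q$. The corresponding $u$ has trace $q$ and satisfies $\h u=i\dot u\in C^0(I,L^2(\R^3))$, so it is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} -- item (i)]
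Only uniqueness remains. A strong solution $\psi$ is bounded in $H^1(\R^3)$, because
\begin{equation}\label{eq-form}
 \langle\psi,\h\psi\rangle=\|\nabla\psi\|^2+\beta\|q\|_{2\sigma+2}^{2\sigma+2}.
\end{equation}
By \eqref{eq-trace}, $q$ is then continuous in $L^2(\Sp)$, and so is $\nu(q)$. Hence $\psi$ is the solution with data $(\psi_0,\nu(q))$. It is continuous in $H^1(\R^3)$, since $(1-\Delta)\psi=\psi+\h\psi-\nu(q)\delta$.

Given two strong solutions on $[0,T]$ with the same initial datum, choose $R$ with $|q_1|,|q_2|\leq2R$. The estimate \eqref{eq-contr} applies to their difference on $[0,\min\{T,T_R\}]$. There $q_1=q_2$, and thus $\psi_1=\psi_2$. Finitely many such steps cover $[0,T]$.
\end{proof}

We record two consequences. First, Proposition \ref{prop-loc} extends a strong solution by a fixed time as long as $N(\psi(t))$ stays bounded. This is the blow--up alternative:
\begin{equation}\label{eq-alt}
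 T^*<+\infty\quad\Longrightarrow\quad\sup_{t<T^*}N(\psi(t))=+\infty.
\end{equation}
Second, on a compact interval $N(\psi(t))$ is bounded, so by uniqueness $\psi$ consists of finitely many solutions given by Proposition \ref{prop-loc}. In particular $q\in W$, and Corollary \ref{cor-dt} applies to $\psi$. With \eqref{eq-chain}, we obtain on every interval $I=[t_0,t_0+T]$ of existence, and for $2\leq r<4$,
\begin{equation}\label{eq-key}
 \sup_I\|\h\psi\|+\|\dot q\|_{2,r}\leq C_r\Big(\|\h\psi(t_0)\|+b\,\kappa\,\big\||q|^{2\sigma}\dot q\big\|_{2,r'}\Big)<+\infty.
\end{equation}
The right--hand side is finite because $q$ is bounded, $q\in W$ and $r'\leq2$.

\section{Conservation laws: proof of Theorem \ref{main} -- item (ii)}\label{sec-cons}

\begin{proof}[Proof of Theorem \ref{main} -- item (ii)]
Since \eqref{eq-form} is real, $\frac d{dt}\|\psi\|^2=2\re\langle\psi,-i\h\psi\rangle=0$.

For the energy, note that $\Delta e^{\ep\Delta}$ is bounded and self--adjoint on $L^2(\R^3)$, and that $\langle\dot\psi,e^{\ep\Delta}\dot\psi\rangle$ is real. As $-\Delta\psi=i\dot\psi-\nu(q)\delta$,
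\[
 \frac d{dt}\langle\nabla\psi,\nabla e^{\ep\Delta}\psi\rangle=2\re\langle-\Delta\psi,e^{\ep\Delta}\dot\psi\rangle=-2\re\langle\nu(q),\gamma e^{\ep\Delta}\dot\psi\rangle_{L^2(\Sp)}.
\]
Integrate over $[0,t]$ and let $\ep\to0$. By the weak convergence in Corollary \ref{cor-dt},
\[
 \|\nabla\psi(t)\|^2-\|\nabla\psi_0\|^2=-2\re\int_0^t\langle\nu(q),\dot q\rangle_{L^2(\Sp)}\,ds
 =-\frac\beta{\sigma+1}\Big(\|q(t)\|_{2\sigma+2}^{2\sigma+2}-\|q_0\|_{2\sigma+2}^{2\sigma+2}\Big).\qedhere
\]
\end{proof}

\section{Global well--posedness: proof of Theorem \ref{main2}}\label{sec-global}

In both cases we absorb the last term of \eqref{eq-key} into the left--hand side.

\subsection{Small data}

\begin{proof}[Proof of Theorem \ref{main2} -- item (i)]
If $\beta\geq0$, then \eqref{eq-phi} and Lemma \ref{lem-ell}(ii) give $\|q_0\|_\infty\leq C_\la\|\phi_0^\la\|_{H^2(\R^3)}$, so the condition on $q_0$ is redundant. For any $\beta$, \eqref{eq-phi} and $\psi_0=\phi_0^\la-\G\nu(q_0)$ give
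\[
 \|\psi_0\|+\|\h\psi_0\|\leq C_\la\big(\|\phi_0^\la\|_{H^2(\R^3)}+|\beta|\,\|q_0\|_\infty^{2\sigma+1}\big).
\]
Fix $R>0$ with $C_2L_R\leq1/2$. For $\ep_0$ small enough we then have
\[
 N(\psi_0)\leq R,\qquad3C_2\|\h\psi_0\|+2\|\psi_0\|\leq R.
\]
By Proposition \ref{prop-loc}, the solution exists on $[0,T_R]$ with $|q|\leq2R$.

Suppose that it exists on $[0,t]$ with $|q|\leq2R$. Since $\kappa\leq1$, \eqref{eq-key} with $r=2$ gives $\|\h\psi(t)\|\leq C_2\|\h\psi_0\|$. Lemma \ref{lem-ell}(i) with $\la=1$, conservation of mass and $L_R\leq1/2$ give
\[
 \|q(t)\|_\infty\leq\|\h\psi(t)\|+\|\psi_0\|+\tfrac12\|q(t)\|_\infty.
\]
Hence $N(\psi(t))\leq3C_2\|\h\psi_0\|+2\|\psi_0\|\leq R$. Proposition \ref{prop-loc} then extends the solution to $[0,t+T_R]$, still with $|q|\leq2R$. By induction, $T^*=+\infty$.
\end{proof}

\subsection{The defocusing case}

\begin{proof}[Proof of Theorem \ref{main2} -- item (ii)]
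As $\beta>0$, the conservation laws and \eqref{eq-trace} give $\|q(t)\|_4\leq B$ on $[0,T^*)$, for some constant $B$. Choose $r:=4/(2-\sigma)$, which lies in $(2,4)$ because $0<\sigma<1$. Then $1/r'=\sigma/2+1/r$, and H\"older's inequality on $\Sp$ gives
\[
 \big\||q|^{2\sigma}\dot q\big\|_{2,r'}\leq B^{2\sigma}\|\dot q\|_{2,r}.
\]
Here $1/r-1/4=(1-\sigma)/4$, so we fix $T_1>0$ with $C_rbB^{2\sigma}T_1^{(1-\sigma)/4}\leq1$. On every interval $[t_0,t_0+T]\subset[0,T^*)$ with $T\leq T_1$, \eqref{eq-key} yields $\sup\|\h\psi\|\leq C_r\|\h\psi(t_0)\|$. Iterating, and using Lemma \ref{lem-ell}(ii) with $\la=1$,
\[
 \|\h\psi(t)\|\leq C_r^{1+t/T_1}\|\h\psi_0\|,\qquad\|q(t)\|_\infty\leq\|\h\psi(t)\|+\|\psi_0\|,\qquad t<T^*.
\]
By \eqref{eq-alt}, $T^*=+\infty$.
\end{proof}

\appendix

\section{Proof of (\ref{eq-bessel})}\label{app}

Let $d:=|k^2-\eta^2|^{1/2}>0$ and $\varphi(\theta):=k\sin\theta-\eta\theta$. Schl\"afli's formula \cite[Eq. 10.9.6]{NIST} reads
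\[
 \pi J_\eta(k)=\re\int_0^\pi e^{i\varphi(\theta)}\,d\theta-\sin(\pi\eta)\int_0^\infty e^{-k\sinh s-\eta s}\,ds.
\]
The last integral is at most $(k+\eta)^{-1}\leq\sqrt{2/d}$, since $k+\eta\geq\max\{d,1/2\}$.

The derivative $\varphi'=k\cos\theta-\eta$ is monotone on $[0,\pi]$. So, for $\rho>0$, the set $Z:=\{|\varphi'|\leq\rho\}$ is an interval, possibly empty. With $z:=\eta+i\rho$, its length satisfies
\[
 \frac{|Z|}{2\rho}\leq\int_0^\pi\frac{\rho\,d\theta}{\varphi'(\theta)^2+\rho^2}\leq\bigg|\int_0^\pi\frac{d\theta}{z-k\cos\theta}\bigg|=\frac\pi{|z-k|^{1/2}|z+k|^{1/2}}\leq\frac\pi d.
\]
On each of the at most two remaining intervals, $\varphi'$ is monotone and $|\varphi'|\geq\rho$. There one integration by parts bounds the integral of $e^{i\varphi}$ by $4/\rho$ (van der Corput's lemma). Thus $|\int_0^\pi e^{i\varphi}d\theta|\leq2\pi\rho/d+8/\rho$. The choice $\rho=\sqrt d$ gives $|J_\eta(k)|\leq Cd^{-1/2}$, which is \eqref{eq-bessel}.

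\begin{thebibliography}{99}

\bibitem{ADFT} R. Adami, G. Dell'Antonio, R. Figari, A. Teta, The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 477--500.

\bibitem{AT} R. Adami, A. Teta, A class of nonlinear Schr\"odinger equations with concentrated nonlinearity, \emph{J. Funct. Anal.} 180 (2001), 148--175.

\bibitem{BO} A. Batal, T. \"Ozsar\i, Nonlinear Schr\"odinger equations on the half-line with nonlinear boundary conditions, \emph{Electron. J. Differential Equations} 2016, no. 222.

\bibitem{BP} A. Benedek, R. Panzone, The spaces $L^p$, with mixed norm, \emph{Duke Math. J.} 28 (1961), 301--324.

\bibitem{CCT} R. Carlone, M. Correggi, L. Tentarelli, Well-posedness of the two-dimensional nonlinear Schr\"odinger equation with concentrated nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 257--294.

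\bibitem{CH} X. Chen, J. Huang, Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface, arXiv:2610.32180.

\bibitem{EGG} M.\,B. Erdo\u{g}an, M. Goldberg, W.\,R. Green, Strichartz estimates for the Schr\"odinger equation with a measure-valued potential, arXiv:1908.02903.

\bibitem{FTT} D. Finco, L. Tentarelli, A. Teta, Well-posedness of the three-dimensional NLS equation with sphere-concentrated nonlinearity, \emph{Nonlinearity} 37 (2024), 015009. Statement numbers refer to arXiv:2209.13504.

\bibitem{GaSm} J. Galkowski, H. Smith, Restriction bounds for the free resolvent and resonances in lossy scattering, arXiv:1401.6243.

\bibitem{GaSt} N. Garofalo, G. Staffilani, Strichartz estimates for Schr\"odinger equations with nonlinear boundary interactions, arXiv:2605.23229.

\bibitem{K66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

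\bibitem{K72} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{K87} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{Kr} I. Krasikov, Some asymptotics for the Bessel functions with an explicit error term, arXiv:1107.2007.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{NIST} F.\,W.\,J. Olver, D.\,W. Lozier, R.\,F. Boisvert, C.\,W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{SW} E.\,M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{T} L. Tentarelli, A general review on the NLS equation with point-concentrated nonlinearity, \emph{Commun. Appl. Ind. Math.} 14 (2023), 62--84.

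\end{thebibliography}

\end{document}
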